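\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\range}{Im}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\claim}[2]{\begin{quote}\textit{Claim #1.} #2\end{quote}}
\newcommand{\cproof}[1]{\textit{Proof of Claim #1.}}
\newcommand{\cqed}{\quad$\diamond$}

\begin{document}

\title[Clones with finitely many relative $\mathcal R$-classes: a classification]
{A classification of the clones with finitely many relative $\mathcal R$-classes}
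\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two operations on a set $A$ are equivalent relative to a clone $\cl C$ if each arises from the other by substituting members of $\cl C$ for its variables. Lehtonen and Szendrei asked which clones have only finitely many equivalence classes. We answer this question for every finite set with at least five elements. In particular, each such set carries only finitely many clones with this property.
\end{abstract}

\maketitle

\section{Introduction}

Green's relation $\mathcal R$ identifies two elements of a monoid when each is a right multiple of the other. Henno~\cite{Henno} extended it to functions of several variables, and it has a version relative to any clone $\cl C$ on a set $A$. Write $f\le_{\cl C}g$ if $f=g(h_1,\dots,h_m)$ for some $h_1,\dots,h_m\in\cl C$, and $f\equiv_{\cl C}g$ if $f\le_{\cl C}g\le_{\cl C}f$. The classes of $\equiv_{\cl C}$ are the \emph{relative $\mathcal R$-classes}. They also occur in the theory of clonoids, since a clonoid with source clone $\cl C$ is a union of such classes (see~\cite{FKR,Lclonoids}).

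Let $A$ be a finite set with $k$ elements, and let $\FF_A$ be the set of clones on $A$ with finitely many relative $\mathcal R$-classes. Lehtonen and Szendrei~\cite{LS} posed the following problem.

\begin{question}
Which clones belong to $\FF_A$?
\end{question}

They had shown in~\cite{LSdiscr} that $\FF_A$ is an order filter which contains all discriminator clones, and nothing else if $k=2$. In~\cite{LS} they decided membership for the maximal clones, for the intersections of two maximal clones, for the clones containing all nonsurjective unary operations, and for the clones defined by equivalence relations, permutations and subsets. The submaximal clones on three elements were treated in~\cite{LSsub}, and the subclones of S{\l}upecki's clone by Szendrei~\cite{Sz}. We know of no earlier complete answer for any $k\ge3$.

We give the complete answer for all $k\ge5$. Call $\cl C$ \emph{uniserial} if the congruence lattice of every subalgebra of $(A;\cl C)$ is a chain. A \emph{Pixley operation}, or $2/3$-minority operation, is an operation $p$ satisfying $p(x,y,y)=p(x,y,x)=p(y,y,x)=x$. Our main result (Theorem~\ref{main}) is the following.

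\begin{quote}
\emph{For $k\ge5$, a clone belongs to $\FF_A$ if and only if either it is uniserial and contains a Pixley operation, or it contains one of the clones in Table~\ref{table}.}
\end{quote}

The clones in the table are built from a \emph{flag}, that is, a chain $\Sigma$ of nonempty sets $B_1\subsetneq\dots\subsetneq B_s=A$ with $s\ge1$. Let $M_\Sigma\subseteq A^A$ be the monoid of maps that preserve every $B_j$, and let $G_\Sigma$ be its group of permutations. An index $j\ge2$ is \emph{thin} if $B_j\setminus B_{j-1}$ has a single element, which we denote by $c_j$. We define relations of arities $k$, $k+1$ and $2$ by
\begin{align*}
\iota_\Sigma&=M_\Sigma\setminus G_\Sigma,\\
\tau_j&=(\iota_\Sigma\times B_{j+1})\cup(G_\Sigma\times B_{j-1})&&(j<s\text{ thin}),\\
\theta_j&=B_{j-1}^2\cup\{(c_j,c_j)\}&&(j\text{ thin}).
\end{align*}
For a possibly empty set $J$ of thin indices and $e\in B_1$, the clone $\cl N(\Sigma,J,e)$ consists of the projections and of the operations $g\colon A^n\to A$ that preserve all members of $\Sigma$ and all $\theta_j$ $(j\in J)$ and satisfy
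\begin{equation}\label{defN}
g[B_1^n]=\{e\}\quad\text{or}\quad g[P^n]\ne P\text{ for some }P\in\{A\}\cup\{B_{j-1}:j\in J\}.
\end{equation}

\begin{table}
\begin{tabular}{|c|l|l|c|}
\hline
$|B_1|$ & Clone & Further parameters & Arises in\\
\hline
$1$ & $\Pol(\Sigma,\iota_\Sigma)$ & none & Thm~\ref{thm-central}\\
$2$ & $\Pol(\Sigma,\iota_\Sigma)$ & none & Thm~\ref{thm-full}\\
$2$ & $\Pol(\Sigma,\tau_j)$ & a thin index $j<s$ & Thm~\ref{thm-full}\\
$\ge3$ & $\cl N(\Sigma,J,e)$ & a set $J$ of thin indices, $e\in B_1$ & Thm~\ref{thm-full}\\
\hline
\end{tabular}

\medskip
\caption{The exceptional clones attached to a flag $\Sigma$.}
\label{table}
\end{table}

It follows that $\FF_A$ is finite for $k\ge5$ (Corollary~\ref{cor-finite}). If one classifies functions with values in a larger set, the exceptional clones disappear, and we obtain an answer for every $k$ (Theorem~\ref{thm-many}). The original question remains open for $k=3,4$, where $\FF_A$ has members outside our list (Example~\ref{ex-small}).

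Several ideas are taken from~\cite{LS}: labeled trees, the choice of one representative for each value of a function, and paths as a source of inequivalent operations. The study of a relation of least arity goes back to Rosenberg~\cite{Ros}, and our minimal defective tuples are close to the essential tuples and critical relations of~\cite{KS,Zhuk}. The central new step is Lemma~\ref{lm-defect}. It shows that a member of $\FF_A$ has the same invariant relations of arity at most $k-2$ as a suitable clone with a Pixley operation.

\section{Preliminaries}\label{sec-prelim}

Throughout, $|A|=k\ge2$. We write $\cl C^{(n)}$ for the $n$-ary part of a clone $\cl C$, and $\Pol R$ for the clone of operations preserving the relations in $R$. A map $\vect h=(h_1,\dots,h_m)\colon A^n\to A^m$ is \emph{in} $\cl C$ if its components are. A \emph{subuniverse} is a nonempty invariant subset. When the clone is understood, $\gen{\vect x}$ is the subuniverse generated by the entries of $\vect x$. Constant tuples are written $\bar a$. If $u$ is a tuple or a function, then $u[i\mapsto b]$ is obtained from $u$ by changing the value at $i$ to $b$.

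The coordinates of a relation $\rho$ may be indexed by any finite set $S$. We regard a family $(\vect x^a)_{a\in S}$ of $n$-tuples as the rows of a matrix, whose \emph{columns} are then maps $S\to A$. The family is \emph{$\rho$-related} if all its columns lie in $\rho$.

A binary relation $\beta$ is \emph{rectangular} if $(a,b'),(a',b'),(a',b)\in\beta$ implies $(a,b)\in\beta$. Such a relation is a union of \emph{blocks} $P_i\times P_i'$, where the $P_i$ are pairwise disjoint and so are the $P_i'$. If it is invariant and has projections $B$ and $B'$, then it induces an isomorphism between quotients of the subalgebras $B$ and $B'$. Every binary relation preserved by a Pixley operation $p$ is rectangular, and $p(x,p(x,y,z),z)$ is a majority operation.

We will use the following known results. S{\l}upecki's clone is $\Pol\iota_{\{A\}}$.

\begin{theorem}[Baker and Pixley~\cite{BP}]\label{thm-BP}
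Let $\cl C$ be a clone on $A$ with a majority operation. Then $\cl C$ contains every operation that preserves its binary invariant relations. Moreover, a tuple lies in an invariant relation as soon as all its projections to at most two coordinates lie in the corresponding projections of the relation.
\end{theorem}

\begin{theorem}[Lehtonen and Szendrei]\label{thm-LS}
\leavevmode
\begin{enumerate}[\rm(i)]
\item $\FF_A$ is an order filter. If $k=2$, all its members contain the ternary discriminator {\rm\cite{LSdiscr}}.
\item If $E$ is a set of equivalence relations and $\Pol E\in\FF_A$, then $E$ is a chain {\rm\cite[Theorem~4.1]{LS}}.
\item If $k\ge3$ and $\emptyset\ne B\subsetneq A$, then $\Pol(B,\iota_{\{A\}})\notin\FF_A$ {\rm\cite[Lemma~7.5]{LS}}.
\end{enumerate}
\end{theorem}

\begin{lemma}[Jablonski\u\i~\cite{Jab}]\label{lm-Jab}
Let $U\subseteq A$. If $f\colon U^n\to A$ depends on at least two variables and takes exactly $m\ge3$ values, then it takes all of them on a product $D_1\times\dots\times D_n\subseteq U^n$ with $|D_i|<m$ for all $i$.
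\end{lemma}

This is usually stated for $U=A$, as in~\cite[Lemma~5.1]{LS}. The form above follows by composing $f$ with a retraction of $A$ onto $U$ in each variable.

The definition of $\equiv_{\cl C}$ makes sense for functions $A^n\to Q$, where $Q$ is any finite set. We call such functions \emph{colorings}. Let $\FF_A^q$ be the set of clones with finitely many classes of colorings when $|Q|=q$, so that $\FF_A=\FF_A^k$.

\begin{lemma}\label{lm-retract}
A clone $\cl C$ belongs to $\FF_A^q$ if and only if there is a number $N$ such that for every coloring $f$ of any $A^n$ with at most $q$ colors, some $\vect h\colon A^n\to A^n$ in $\cl C$ satisfies $f\circ\vect h=f$ and $|\range\vect h|\le N$. One may also require $\vect h\circ\vect h=\vect h$.
\end{lemma}

\begin{proof}
Suppose that every class has a member of arity at most $d$. Given $f$, take such a member $g$ with $f=g\circ\vect h'$ and $g=f\circ\vect h''$. An idempotent power of $\vect h''\circ\vect h'$ has the required properties, with $N=k^d$.

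Conversely, a map $\vect h$ with at most $N$ values has $d\le k^N$ distinct components. Thus $\vect h=\vect p\circ\vect h'$, where $\vect h'\colon A^n\to A^d$ is in $\cl C$ and $\vect p$ consists of projections. Then $f$ is equivalent to the $d$-ary coloring $f\circ\vect p$.
\end{proof}

In particular, $\FF_A^{q+1}\subseteq\FF_A^q$. For a subuniverse $B$ of $\cl C$ define a clone on $B$ by
\[
\cl C[B]=\{g|_B: g\in\cl C,\ g(\bar a)=a\text{ for all }a\in A\setminus B\}.
\]
The next lemma is a variant of~\cite[Proposition~3.1]{LS}.

\begin{lemma}\label{lm-pin}
If $\cl C\in\FF_A$, then $\cl C[B]\in\FF_B$ for every subuniverse $B$, and $\cl C$ is uniserial.
\end{lemma}

\begin{proof}
Extend $f\colon B^n\to B$ to $A^n$ by giving $\bar a$ the color $a$ for $a\notin B$, and giving all other new tuples colors from $B$. The map provided by Lemma~\ref{lm-retract} fixes these $\bar a$, so its restriction to $B^n$ is in $\cl C[B]$. Hence $\cl C[B]\in\FF_B$. As $\cl C[B]$ preserves the congruences of the subalgebra $B$, they form a chain by Theorem~\ref{thm-LS}(i),(ii).
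\end{proof}

\section{Pixley operations}\label{sec-pixley}

The purpose of this section is to prove the following extension of~\cite[Theorem~4.2]{LS}. As in that paper, we attach a labeled tree to each coloring. Here its vertices are congruences of a free algebra.

\begin{theorem}\label{thm-pixley}
A uniserial clone that contains a Pixley operation belongs to $\FF_A^q$ for every $q$.
\end{theorem}

\begin{proof}
Let $\cl C$ be such a clone, let $\mathbf A=(A;\cl C)$, and let $f\colon A^n\to Q$. Let $\mathbf F$ be the algebra $\cl C^{(n)}$ with pointwise operations. By evaluation we identify the tuples in $A^n$ with the homomorphisms $\mathbf F\to\mathbf A$. Let $T$ be the set of congruences of $\mathbf F$ that contain the kernel of some tuple. The congruences above any $\alpha\in T$ form a chain of at most $k$ elements. So $T$ is a tree of depth less than $k$, rooted at the full congruence. Denote the parent of $\alpha$ by $\alpha^*$.

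For $\alpha\in T$ choose a homomorphism $\nu_\alpha$ with kernel $\alpha$ from $\mathbf F$ onto a quotient $\mathbf A_\alpha$ of a subalgebra of $\mathbf A$. Every tuple is uniquely of the form $\varepsilon\nu_\alpha$ with $\alpha\in T$ and $\varepsilon\colon\mathbf A_\alpha\to\mathbf A$ an embedding. Label $\alpha$ by
\begin{itemize}
\item the algebra $\mathbf A_\alpha$,
\item the map $\mathbf A_\alpha\to\mathbf A_{\alpha^*}$, $\nu_\alpha(t)\mapsto\nu_{\alpha^*}(t)$, unless $\alpha$ is the root, and
\item the function $\varepsilon\mapsto f(\varepsilon\nu_\alpha)$ on the set of embeddings $\mathbf A_\alpha\to\mathbf A$.
\end{itemize}
The labels come from a finite set that does not depend on $n$ or $f$.

A finite labeled tree has an endomorphism, preserving root, parents and labels, whose range has size bounded in terms of the depth and the number of labels. This follows by induction on the depth: reduce the subtree at each child of the root, and then keep one reduced subtree of each isomorphism type. Let $\psi$ be such an endomorphism of $T$, and put $\vect h(\varepsilon\nu_\alpha)=\varepsilon\nu_{\psi(\alpha)}$. Then $\vect h$ has bounded range and $f\circ\vect h=f$.

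Let $\vect x=\varepsilon\nu_\alpha$ and $\vect y=\varepsilon'\nu_\beta$. The columns of $(\vect x,\vect y)$ generate the relation $\lambda=\{(t(\vect x),t(\vect y)):t\in\cl C^{(n)}\}$. Since $\alpha$ and $\beta$ permute, $\lambda$ consists of the pairs $(\varepsilon a,\varepsilon'b)$ such that $a\in\mathbf A_\alpha$ and $b\in\mathbf A_\beta$ have the same image in $\mathbf A_{\alpha\vee\beta}$. The paths from $\psi(\alpha)$ and $\psi(\beta)$ to $\psi(\alpha\vee\beta)$ carry the same labels as the paths from $\alpha$ and $\beta$ to $\alpha\vee\beta$. Hence $(\vect h(\vect x),\vect h(\vect y))$ is $\lambda$-related. By Theorem~\ref{thm-BP}, $\vect h$ is in $\cl C$, and Lemma~\ref{lm-retract} applies.
\end{proof}

The construction in the next lemma adapts~\cite[Remark~4.3]{LS}.

\begin{lemma}\label{lm-pixley}
If $\cl C$ is uniserial, then some Pixley operation preserves all subsets of $A$ and all rectangular invariant relations of $\cl C$.
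\end{lemma}

\begin{proof}
Given $x,y,z$, let $\gamma$ be the congruence of $B=\gen{x,y,z}$ generated by $(x,y)$. Put $p(x,y,z)=x$ if $(x,z)\in\gamma$, and $p(x,y,z)=z$ otherwise. This is a Pixley operation, and it preserves all subsets.

Let $(x,x'),(y,y'),(z,z')$ lie in a rectangular invariant relation $\beta$, and let $B'=\gen{x',y',z'}$. Then $\beta\cap(B\times B')$ induces an isomorphism $B/\alpha\to B'/\alpha'$. If $x,y,z$ lie in one $\alpha$-class, then $\{x,y,z\}\times\{x',y',z'\}\subseteq\beta$, and we are done. Otherwise, since $\gamma$ and $\alpha$ are comparable, $(x,z)\in\gamma$ is equivalent to $(x,z)\in\gamma\vee\alpha$. The latter condition can be read off in $B/\alpha$. The same holds for $x',y',z'$, so $p$ selects the same argument in both triples.
\end{proof}

\section{Chains of subsets}\label{sec-flags}

In this section we prove that the exceptional clones have finitely many classes.

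\begin{theorem}\label{thm-flags}
Every clone in Table~\ref{table} belongs to $\FF_A$.
\end{theorem}

Fix a flag $\Sigma$, and let $\gen{\vect x}$ be its least member containing the entries of $\vect x$. An operation $g\in\Pol\Sigma$ is \emph{degenerate} if $g[B^n]\ne B$ for some $B\in\Sigma$. A degenerate operation maps $M_\Sigma^n$ into $\iota_\Sigma$, so it preserves $\iota_\Sigma$ and all $\tau_j$. Note also that $\Pol\tau_j\subseteq\Pol\iota_\Sigma$, because $\iota_\Sigma=\{u:(u,u(c_j))\in\tau_j\}$. A tuple $\vect x$ is \emph{tight} for $g$ if $\gen{g(\vect x)}=\gen{\vect x}$. If $g$ is nondegenerate, then every element of $A$ has a tight preimage.

\begin{lemma}\label{lm-tight}
Let $B_1=\{0,1\}$, let $g\in\Pol(\Sigma,\iota_\Sigma)$ be $n$-ary and nondegenerate, and let $I$ be the set of variables on which $g|_{B_1}$ depends.
\begin{enumerate}[\rm(1)]
\item For each $i\in I$ there is $\pi_i\in G_\Sigma$, fixing $0$ and $1$, such that $x_i=\pi_i(g(\vect x))$ for all tight $\vect x\notin B_1^n$.
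\item If $u_1,\dots,u_n\in M_\Sigma$ and $g(u_1,\dots,u_n)\in G_\Sigma$, then $u_i\in G_\Sigma$ for some $i\in I$.
\item If $g$ preserves $\tau_j$, $\vect x\in B_{j+1}^n$, and $x_i\in B_{j-1}$ for some $i\in I$, then $g(\vect x)\in B_{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\in I$. Choose tight preimages $\vect y^a$ of the elements $a\in A$ so that $\vect y^0$ and $\vect y^1$ differ only in coordinate $i$. The columns of this family lie in $M_\Sigma$, and $g$ maps them to $\id$. Only the $i$-th column can be a permutation, so it is one. This gives (3). If we replace a single $\vect y^a$ with $a\notin B_1$ by another tight preimage of $a$, then column $i$ is again a permutation, and hence is unchanged. This gives (1).

In (2), the rows $(u_1(a),\dots,u_n(a))$ are tight and have distinct values. The rows for $a=0,1$ differ in some coordinate $i\in I$, and then $u_i\in G_\Sigma$ by (1).
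\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-flags}]
We verify the condition of Lemma~\ref{lm-retract} for $f\colon A^n\to A$. A \emph{representative} of a color $a\in\range f$ is a tuple $\vect y^a$ of color $a$ for which $\gen{\vect y^a}$ is as small as possible. For any system of representatives the map $\vect x\mapsto\vect y^{f(\vect x)}$ preserves the colors and is in $\Pol\Sigma$.

\smallskip
\emph{The clone $\Pol(\Sigma,\iota_\Sigma)$.} If some system of representatives has no surjective column, then the corresponding map has degenerate components. Otherwise let $\vect h$ be the map given by any system. Suppose that $u_1,\dots,u_n\in M_\Sigma$ and $h_i(u_1,\dots,u_n)\in G_\Sigma$. The rows $\vect x^a=(u_1(a),\dots,u_n(a))$ have distinct colors, and
\[
\gen a=\gen{h_i(\vect x^a)}\subseteq\gen{\vect h(\vect x^a)}\subseteq\gen{\vect x^a}\subseteq\gen a .
\]
So they form a system of representatives, and some $u_l$ is surjective. Thus $\vect h$ preserves $\iota_\Sigma$.

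\smallskip
\emph{The clone $\Pol(\Sigma,\tau_j)$.} Let $B_1=\{0,1\}$. If all components of the map just constructed are degenerate, we are done. A nondegenerate component differs from $f$ only by a renaming of colors. So we may assume that $f$ itself is a nondegenerate member of $\Pol(\Sigma,\iota_\Sigma)$. Let $I$ be as in Lemma~\ref{lm-tight}.

If there are $i\in I$ and $\vect z\in B_{j+1}^n$ with $f(\vect z)=c_j$ and $z_i\in B_{j-1}$, fix such a pair. Otherwise fix any $i\in I$. Choose representatives so that $\vect y^0,\vect y^1$ differ only in coordinate $i$. Put $\vect h(\vect x)=\vect z$ if $\vect z$ has been chosen, $f(\vect x)=c_j$, and $\vect x$ is not tight. In all other cases put $\vect h(\vect x)=\vect y^{f(\vect x)}$. This map preserves the colors and is in $\Pol\Sigma$. Its components other than $h_i$ are constant on $B_1^n$, and hence degenerate.

Suppose that $(u_l,w_l)\in\tau_j$ for $1\le l\le n$ and $h_i(u_1,\dots,u_n)\in G_\Sigma$. We need $h_i(\vect w)\in B_{j-1}$. Since $\gen{h_i(\vect x)}\subseteq\gen{f(\vect x)}$ for all $\vect x$, the rows $(u_1(a),\dots,u_n(a))$ are tight for $f$. On tight tuples $h_i$ depends only on the color, so $f(u_1,\dots,u_n)\in G_\Sigma$. By Lemma~\ref{lm-tight}(2), some $l\in I$ has $u_l\in G_\Sigma$, and thus $w_l\in B_{j-1}$. If $f(\vect w)\in B_{j-1}$, then $h_i(\vect w)\in B_{j-1}$. Otherwise $\vect w$ is not tight, by Lemma~\ref{lm-tight}(1), and so $f(\vect w)=c_j$. In this case $\vect z$ has been chosen, and $h_i(\vect w)=z_i\in B_{j-1}$.

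\smallskip
\emph{The clone $\cl N(\Sigma,J,e)$.} Put $\cl D=\Pol(\Sigma,\{\theta_j:j\in J\})$ and $U=B_1$. As $M_\Sigma\subseteq\cl D$, the subuniverses of $\cl D$ are the members of $\Sigma$. The maps $\id[a\mapsto x]$ with $x\in\gen a$ show that a nonsingleton congruence class of a subalgebra is a member of $\Sigma$. Hence $\cl D$ is uniserial. By Lemma~\ref{lm-pixley} and Theorem~\ref{thm-pixley}, $\cl D\in\FF_A^q$ for all $q$.

Suppose first that $f|_U$ depends on at most one variable, say $x_1$. Apply Lemma~\ref{lm-retract} to $\cl D$ and the coloring $\vect x\mapsto(f(\vect x),x_1)$. The first component of the resulting map is a projection. Redefine the map on $U^n$ by $\vect x\mapsto(x_1,e,\dots,e)$. The new map is in $\cl N(\Sigma,J,e)$, preserves the colors, and has bounded range.

Now let $f|_U$ depend on at least two variables. Condition~\eqref{defN} persists when members of $\cl D$ are substituted into $g$. It is therefore enough to find a color-preserving map $\vect h$ in $\cl D$ whose components satisfy~\eqref{defN}, since we can compose it on the right with a color-preserving map in $\cl D$ of bounded range. Let $P_1\subsetneq\dots\subsetneq P_t=A$ be the sets $P$ in~\eqref{defN}, and let $i$ be least with $|f[P_i^n]|\le|P_i|$.

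Assume that $i=1$. Put $\vect h(\vect x)=\vect y^{f(\vect x)}$ on $P_1^n$ and $\vect h(\vect x)=\vect x$ elsewhere. This map is in $\cl D$. We must choose the representatives of the colors in $f[P_1^n]$ so that no column has range $P_1$. If $f|_U$ has at least three values, Lemma~\ref{lm-Jab} lets us put a repetition in every column. If it has two values, take a line of $U^n$, in direction $l$ say, on which both occur. As $|U|\ge3$, there are two different unordered pairs of representatives on this line. With the other representatives fixed, column $l$ has range $P_1$ for at most one of these pairs, and every other column has a repetition.

Assume that $i>1$. Then $P_{i-1}=B_{j-1}$ for some $j\in J$. Let $B=B_{j-1}$ if $f[B_j^n]=f[B_{j-1}^n]$, and $B=B_j$ otherwise. In both cases $B\subseteq P_i$ and $|f[B^n]|>|B|$. Put $\vect h(\vect x)=\vect y^{f(\vect x)}$ on $P_i^n\setminus B^n$ and $\vect h(\vect x)=\vect x$ elsewhere. This map either sends $B_j^n$ into $B_{j-1}^n$ or fixes it pointwise, so it preserves $\theta_j$. For any other $j'\in J$ we have $B_{j'}\subseteq B$ or $P_i\subseteq B_{j'-1}$, so it preserves $\theta_{j'}$ as well. Finally, for every $l$,
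\[
|h_l[P_i^n]\setminus B|\le|f[P_i^n]|-|f[B^n]|<|P_i\setminus B|,
\]
and hence $h_l[P_i^n]\ne P_i$.
\end{proof}

\section{Necessary conditions}\label{sec-nec}

In this section $q\ge\max(5,k)$ and $\cl C\in\FF_A^q$. We compare $\cl C$ with the clone $\cl D$ of all operations that preserve the binary invariant relations of $\cl C$. The word ``invariant'' always refers to $\cl C$.

The following convention is used here and in Sections~\ref{sec-central} and~\ref{sec-full}. Fix $N$ as in Lemma~\ref{lm-retract}. The parameter $n$ is always sufficiently large in terms of $N$ and $k$. Whenever we have described a coloring with at most $q$ colors, $\vect h$ denotes a color-preserving map in $\cl C$ with $\vect h\circ\vect h=\vect h$ and $|\range\vect h|\le N$.

\begin{lemma}\label{lm-rect}
Every binary invariant relation is rectangular, and $\cl D$ contains a Pixley operation.
\end{lemma}

\begin{proof}
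Suppose that an invariant relation $\beta$ contains $(a,b'),(a',b'),(a',b)$ but not $(a,b)$. In $A^{n+1}$, with coordinates $0,\dots,n$, consider the distinct tuples
\[
\vect x^i=\overline{a'}[i\mapsto a]\quad(0\le i\le n),\qquad
\vect y^j=\bar b[j-1\mapsto b'][j\mapsto b']\quad(1\le j\le n).
\]
The pair $(\vect x^i,\vect y^j)$ is $\beta$-related exactly when $i\in\{j-1,j\}$, so these tuples form a path. Use five colors: for $\vect x^0$, for $\vect x^n$, for the other $\vect x^i$, for the $\vect y^j$, and for the rest. Then $\vect h$ induces an endomorphism of the path that fixes both ends. It is onto, contrary to $|\range\vect h|\le N$. The second assertion now follows from Lemmas~\ref{lm-pin} and~\ref{lm-pixley}.
\end{proof}

For relations of higher arity we use another path. Let $\vect a=(a_1,\dots,a_m)$ with $m\ge3$. A tuple $\vect a[i\mapsto b_i]$ with $b_i\ne a_i$ is a \emph{neighbor} of $\vect a$ in coordinate $i$. Given neighbors in coordinates $1,2,3$, define tuples in $A^{n+1}$ by
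\begin{align*}
\vect v^j&=\bar a_1[j\mapsto b_1]&&(0\le j\le n,\ j\text{ even}),\\
\vect v^j&=\bar a_2[j\mapsto b_2]&&(0\le j\le n,\ j\text{ odd}),\\
\vect z^l&=\bar b_3[l-1\mapsto a_3][l\mapsto a_3]&&(1\le l\le n).
\end{align*}
They are distinct and nonconstant. Let $X_1,X_2,X_3$ be the sets listed in these three lines, and let $X_i=\{\bar a_i\}$ for $i\ge4$. We call this the \emph{path configuration} of $\vect a$. Its $l$-th \emph{edge} is the member of $X_1\times\dots\times X_m$ that contains $\vect v^{l-1},\vect v^l,\vect z^l$. The \emph{parity} of this edge, and of $\vect z^l$, is that of $l$.

\begin{lemma}\label{lm-path}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Every column of an edge is one of the three given neighbors. Every other member of $X_1\times\dots\times X_m$ has $\vect a$ as a column.
\item A map that sends every edge to an edge of the same parity has more than $n$ values.
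\item Suppose that an invariant relation contains the three neighbors but not $\vect a$. Then a map in $\cl C$ that sends each $X_i$ into itself and preserves parity on $X_3$ has more than $n$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement of (1) is immediate. If the family $(\vect v^i,\vect v^j,\vect z^l,\dots)$ is not an edge, then its column at a coordinate in $\{l-1,l\}\setminus\{i,j\}$ is $\vect a$. A map as in (2) induces an endomorphism of the path $\vect v^0,\dots,\vect v^n$ that never identifies consecutive edges, and such an endomorphism is injective. Part (3) follows from (1) and (2).
\end{proof}

Write $\widehat\rho$ for the closure of a relation $\rho$ under $\cl D$. A tuple $\vect a$ is \emph{defective} if $\vect a\in\widehat\rho\setminus\rho$ for some invariant relation $\rho$, called a \emph{witness}. It is \emph{minimal} if no proper subtuple is defective. The table of values of any $g\in\cl D^{(m)}\setminus\cl C$ is defective, with witness $\cl C^{(m)}$.

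Closure commutes with projections. Hence every witness for a minimal defective tuple contains a neighbor of it in each coordinate. Conversely, if $\rho$ contains neighbors of $\vect a$ in three different coordinates, then $\vect a\in\widehat\rho$, because $\cl D$ has a majority operation.

\begin{lemma}\label{lm-defect}
A minimal defective tuple $\vect a$ has length at least $q-1$, its entries are distinct, and it has a witness contained in the closure of $\{\vect a\}$ under $\cl D$.
\end{lemma}

\begin{proof}
Let $m$ be the length of $\vect a$. By the definition of $\cl D$ we have $m\ge3$. Take a witness $\rho$ that is minimal under inclusion, and neighbors $\vect a^i=\vect a[i\mapsto b_i]\in\rho$. With $m+2$ colors we can separate the sets $X_i$ of the path configuration, the two parities in $X_3$, and the remaining tuples. So Lemma~\ref{lm-path}(3) gives $m+2>q$. In particular, $m\ge4$.

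Imposing the condition $x_i\in\gen{a_i}$ on $\rho$ retains the neighbors $\vect a^l$ with $l\ne i$, and thus yields a witness. By minimality, all members of $\rho$ satisfy this condition.

Let $\beta$ be the invariant relation generated by $(a_1,a_2)$, and put $\rho'=\{\vect x\in\rho:(x_1,x_2)\in\beta\}$. We claim that $\rho'$ is a witness. For $m\ge5$ this holds because $\vect a^3,\vect a^4,\vect a^5\in\rho'$. Let $m=4$, and let $\gamma$ be the projection of $\rho'$ to the last two coordinates. If some $\vect w\in\rho'$ projects to $(a_3,a_4)$, then the majority operation applied to $\vect a^3,\vect a^4,\vect w$ gives $\vect a$. So suppose that $(a_3,a_4)\notin\gamma$.

Choose $u\in\cl C^{(1)}$ with $u(a_1)=b_1$. For $0\le i<j\le n$ form a matrix with four rows as follows. It begins with $i$ copies of the column $u(\vect a^4)$, then $j-i$ copies of $\vect a^1$, then $n-j$ copies of $\vect a^4$. It has one further column for each pair $0\le i'<j'\le n$, equal to $\vect a^4$ if $(i',j')=(i,j)$ and to $\vect a^3$ otherwise. All columns lie in $\rho$. The rows have the form $\vect x^j,\vect w^i,\vect y^{ij},\vect z^{ij}$, where
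\[
\vect x^l=(\underbrace{b_1,\dots,b_1}_{l},a_1,\dots,a_1),\qquad
\vect w^l=(\underbrace{u(a_2),\dots,u(a_2)}_{l},a_2,\dots,a_2).
\]
Each pair $(\vect x^l,\vect w^l)$ is $\beta$-related.

Every pair $(\vect y^{ij},\vect z^{i'j'})$ has $(a_3,a_4)$ as a column. This comes from a copy of $\vect a^1$ if $(i,j)=(i',j')$, and from the column indexed by $(i,j)$ otherwise. Hence no such pair is $\gamma$-related. It also has the column $(b_3,a_4)$, so $\vect y^{ij}\ne\vect z^{i'j'}$. Use three colors: for the $\vect y^{ij}$, for the $\vect z^{ij}$, and for the rest. There are $i<j$ with $\vect h(\vect x^i)=\vect h(\vect x^j)$. Then the image of the matrix for $(i,j)$ is $\rho'$-related, so $(\vect h(\vect y^{ij}),\vect h(\vect z^{ij}))$ is $\gamma$-related. This contradiction proves the claim.

Thus $\rho'=\rho$, and the same holds for every pair of coordinates. By Theorem~\ref{thm-BP}, $\rho$ lies in the closure of $\{\vect a\}$ under $\cl D$. Finally, $(b_1,a_2)\in\beta$ excludes $a_1=a_2$, and likewise for the other pairs.
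\end{proof}

For the rest of the section assume that $\cl C\ne\cl D$, and let $r$ be the least length of a defective tuple. By Lemma~\ref{lm-defect},
\begin{equation}\label{eq-r}
\max(4,k-1)\le q-1\le r\le k,
\end{equation}
and no tuple with fewer than $r$ distinct entries is defective. Fix an $r$-element set $S\subseteq A$ such that the inclusion $\id\colon S\to A$ is defective. Put $M=\{u|_S:u\in\cl D^{(1)}\}$, and let $\rho\subseteq M$ be any witness for $\id$. Then $\widehat\rho=M$, so $\rho$ contains all noninjective members of $M$. For $a\in S$ define
\[
L(a)=\{b\in A:\id[a\mapsto b]\in M\}.
\]
We have $a\in L(a)\subseteq\gen a$, and $|L(a)|\ge2$ because $\id$ has neighbors in $\rho$.

\begin{lemma}\label{lm-L}
Let $a\in S$.
\begin{enumerate}[\rm(1)]
\item If $u\in M$ and $u(a),b\in L(a)$, then $u[a\mapsto b]\in M$. In particular, $\prod_{x\in S}L(x)\subseteq M$.
\item If $b\in L(a)\cap S$, then $L(b)\subseteq L(a)$.
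\item If $g\in\cl D^{(m)}$ maps some tuple from $L(a)^m$ into $L(a)$, then $g$ preserves $L(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in\cl D$ be a Pixley operation. For (1), note that
\[
u[a\mapsto b]=p\bigl(u,\id[a\mapsto u(a)],\id[a\mapsto b]\bigr).
\]
For (2), let $b\ne a$ and $c\in L(b)$. Applying a member of $\cl D^{(1)}$ that extends $\id[b\mapsto c]$ to $\id[a\mapsto b]$, we get $\id[a\mapsto c][b\mapsto c]\in M$. By (1), $\id[a\mapsto c]\in M$.

For (3), let $\vect x,\vect y\in L(a)^m$ with $g(\vect x)\in L(a)$. Let $u$ and $v$ be the results of applying $g$ to the maps $\id[a\mapsto x_i]$ and to the maps $\id[a\mapsto y_i]$, respectively. Then $\id[a\mapsto g(\vect y)]=p(\id[a\mapsto g(\vect x)],u,v)\in M$.
\end{proof}

The next lemma will allow two sets to share a color.

\begin{lemma}\label{lm-merge}
Let $\emptyset\ne X_b\subseteq L(b)^n$ for $b\in S$. Suppose that $L(a)$ and $L(a')$ are incomparable, and that for $b\in\{a,a'\}$ every tuple in $X_b$ has at most one entry different from $b$. Let $\vect h=\vect h\circ\vect h$ be in $\cl C$. If $\vect h$ sends $X_a\cup X_{a'}$ and each of the other $X_b$ into itself, then it sends $X_a$ and $X_{a'}$ into themselves.
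\end{lemma}

\begin{proof}
Choose any $\vect x^b\in X_b$ $(b\in S)$. This family is $M$-related, and so is its image. Suppose that $\vect h(\vect x^a)$ and $\vect h(\vect x^{a'})$ both lie in $X_a$. Then some column of the image takes the value $a$ at both $a$ and $a'$. Lemma~\ref{lm-L} gives $a\in L(a')$, and hence $L(a)\subseteq L(a')$, which is false. Similarly, they do not both lie in $X_{a'}$. So $\vect h$ either preserves the two sets or interchanges them, and $\vect h\circ\vect h=\vect h$ rules out the latter.
\end{proof}

Our last tool is a configuration that needs only $r+1$ colors. Let $V$ be minimal among the sets $L(a)$, and put $U=V\cap S$. Then $L(u)=V$ for all $u\in U$, and $|V\setminus U|\le1$.

\begin{lemma}\label{lm-slup}
Assume that $|U|\ge2$. Let $\nu\colon V\to U$ fix $U$ pointwise and satisfy $\id[\nu(v)\mapsto v]\notin\rho$ for all $v\in V$. If $|U|=2$, suppose also that $c\in S\setminus U$ and $b\in(L(c)\cap S)\setminus\{c\}$ are given. For $a\in S$ put
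\[
X_a=\begin{cases}
(\nu^{-1}(a))^n&\text{if }a\in U,\\
\{\bar c[i\mapsto b]:1\le i\le n\}&\text{if $|U|=2$ and $a=c$},\\
\{\bar a\}&\text{otherwise.}
\end{cases}
\]
If a map $\vect h$ in $\cl C$ sends each $X_a$ into itself, and sends no nonconstant tuple from $U^n$ into $\bigcup_{u\in U}X_u$, then $\vect h$ has more than $n$ values.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm-L}(3), $\vect h$ preserves $V$. The map $\vect g=\nu\circ\vect h\colon U^n\to U^n$ fixes the constant tuples and sends nonconstant tuples to nonconstant ones. Consider a family with $\vect x^u\in U^n$ for $u\in U$ and $\vect x^a\in X_a$ for $a\in S\setminus U$. If none of its columns is injective, then its image under $\vect h$ is $\rho$-related, and so has no column of the form $\id[\nu(v)\mapsto v]$.

Let $|U|\ge3$. By the last observation, no component of $\vect g$ takes all $|U|$ values on a product of proper subsets of $U$. By Lemma~\ref{lm-Jab} each component is essentially unary, and hence a projection. Every projection occurs, since nonconstant tuples have nonconstant images. So $\vect g$ is injective.

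Let $|U|=2$. Suppose that $\vect x,\vect y\in U^n$ differ only in coordinate $i$, and let $\vect h(\bar c[i\mapsto b])=\bar c[j\mapsto b]$. Apply the observation to $\vect x,\vect y$, in both orders, together with $\bar c[i\mapsto b]$. It shows that $\vect g(\vect x)$ and $\vect g(\vect y)$ agree outside coordinate $j$. So $\vect g$ does not increase Hamming distance. As it fixes two tuples at distance $n$, it has more than $n$ values.
\end{proof}

If $S=A$, then $U=V$, and the data required in Lemma~\ref{lm-slup} always exist, with $\nu$ the identity map.

\begin{theorem}\label{thm-many}
Let $q\ge\max(5,k+1)$. A clone belongs to $\FF_A^q$ if and only if it is uniserial and contains a Pixley operation.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm-pixley}. For necessity, by Lemmas~\ref{lm-pin} and~\ref{lm-rect} it suffices to show that $\cl C=\cl D$. If not, then $S=A$ by~\eqref{eq-r}. Give each of the $k$ sets of Lemma~\ref{lm-slup} its own color, and use one more color for the rest. The lemma contradicts $|\range\vect h|\le N$.
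\end{proof}

\section{Relations of arity $k-1$}\label{sec-central}

In this section and the next, $q=k\ge5$, $\cl C\in\FF_A$ and $\cl C\ne\cl D$. We keep the notation of Section~\ref{sec-nec}. By~\eqref{eq-r} there are two possible values of $r$, and we begin with the smaller one.

\begin{theorem}\label{thm-central}
If $r=k-1$, then $\Pol(\Sigma,\iota_\Sigma)\subseteq\cl C$ for some flag $\Sigma$ with $|B_1|=1$.
\end{theorem}

\begin{proof}
Write $A\setminus S=\{0\}$.

\claim{1}{The sets $L(a)$ form a chain. For every witness $\rho\subseteq M$ of $\id$ and every $u\in U$ we have $\id[u\mapsto0]\in\rho$.}

\cproof{1}
Suppose that $L(a_1)$ and $L(a_2)$ are incomparable, where $S=\{a_1,\dots,a_r\}$. Take the path configuration of $(a_1,\dots,a_r)$ with neighbors from $\rho$. With $r+1=k$ colors we can separate $X_1\cup X_2$, the two parities in $X_3$, the other $X_i$, and the rest. Lemmas~\ref{lm-merge} and~\ref{lm-path}(3) give a contradiction.

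If $U=\{u\}$, then $\id[u\mapsto0]$ is the only possible neighbor of $\id$ in $M$ in coordinate $u$, so it lies in $\rho$. Let $|U|\ge2$ and suppose that $\id[u\mapsto0]\notin\rho$. Then Lemma~\ref{lm-slup} applies, with $\nu(0)=u$ if $0\in V$, and with $b\in U$ if $|U|=2$. Giving $X_a$ the color $a$ and all other tuples the color $0$, we again get a contradiction.\cqed

It follows that $0\in L(a)$ for all $a\in S$. Hence every subuniverse is $\{0\}$ or one of the sets $L(a)$. So the subuniverses form a flag $\Sigma_0$, and all of them contain $0$.

\claim{2}{Any two invariant relations $\lambda,\lambda'$ with closure $M$ are comparable.}

\cproof{2}
Fix $u\in U$. Both relations contain the $r-1\ge3$ noninjective maps $\id[a\mapsto u]$ with $a\ne u$. So $\lambda\cap\lambda'$ also has closure $M$. Suppose that $w\in\lambda\setminus\lambda'$ and $w'\in\lambda'\setminus\lambda$. These are defective tuples of least length, so they have neighbors in $\lambda\cap\lambda'$ in every coordinate. Form their path configurations with such neighbors, and concatenate corresponding tuples.

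Now append two coordinates. In the first, the tuples in $X_i$ get the entry $w_i$, except that the odd $\vect z^l$ get the third entry of the third neighbor of $w$. The second is defined in the same way from $w'$, with ``even'' in place of ``odd''. By Lemma~\ref{lm-path}(1), the $\lambda'$-related members of $X_1\times\dots\times X_r$ are exactly the odd edges, and the $\lambda$-related members are exactly the even edges. Give each $X_i$ its own color, and use the remaining color for the rest. Then $\vect h$ contradicts Lemma~\ref{lm-path}(2).\cqed

\claim{3}{$\cl D=\Pol\Sigma_0$. In particular, $L(a)=\gen a$ and $M=\prod_{a\in S}\gen a$.}

\cproof{3}
If a binary invariant relation contains $(a,b)$ with distinct $a,b\in S$, then it contains $L(a)\times L(b)$, by Lemma~\ref{lm-L}(1).

Suppose that a subalgebra $B$ has a congruence $\theta$ other than equality and $B^2$. By the preceding remark, $\theta$ has a unique nonsingleton class $P$, and $0\in P$. Pick $d\in P\setminus\{0\}$. There are $c\in B\setminus P$ and $b\in P$ with $\id[c\mapsto b]\in\rho$. Indeed, if $U\subseteq P$, take any $c$ and any $b\in U$. Otherwise take $c\in U\setminus P$ and $b=0$.

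Enumerate $S$ with $a_3=c$ and $a_4=d$, and take the path configuration with neighbors from $\rho$ and $b_3=b$. The $\theta$-class of $\vect z^l$ in $B^{n+1}$ consists of the tuples with $c$ in coordinates $l-1,l$ and with entries from $P$ elsewhere. It contains no other tuple of the configuration. Give $X_i$ the color $a_i$. Give the color $d$ to the remaining members of the classes of the even $\vect z^l$, and the color $0$ to all other tuples. The class of $\vect z^l$ carries the colors $c,0$ if $l$ is odd, and $c,d$ if $l$ is even. So $\vect h$ preserves parity on $X_3$. The class of $\bar d$ contains $\bar0$, so it is not mapped into the class of an even $\vect z^l$. Hence $\vect h(\bar d)=\bar d$, contrary to Lemma~\ref{lm-path}(3).

Thus every nonempty binary invariant relation is a product of subuniverses or an isomorphism between subalgebras. As $\Sigma_0$ is a chain, such an isomorphism is an automorphism $\varphi$ of a subalgebra. Suppose that $\varphi$ is not the identity. By the first remark of this proof, $\varphi$ is a transposition $(0\ u)$. It has no fixed points, since they would form a subuniverse without $0$. So $L(u)=\gen u=\{0,u\}$ and $u\in U$. Applying $\varphi$ in coordinate $u$ of $\rho$, we get an invariant relation with closure $M$ that contains $\id$ and omits $\id[u\mapsto0]$. It is incomparable to $\rho$, contrary to Claim~2.\cqed

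\claim{4}{Every defective tuple has all elements of $S$ among its entries.}

\cproof{4}
Otherwise, by Lemma~\ref{lm-defect}, $\id[u\mapsto0]$ is defective for some $u\in S$. The arguments above then apply to $A\setminus\{u\}$ in place of $S$, and show that every subuniverse contains $u$. So $\gen u=\gen0$ and $u\in U$. Therefore $\id[u\mapsto0]$ generates $M$ under $\cl D$, and by Lemma~\ref{lm-defect} it has a witness $\rho'$ with closure $M$. By Claim~2, $\rho$ and $\rho'$ are comparable. The smaller one contradicts Claim~1.\cqed

In particular, $\cl C$ contains every member of $\cl D$ that omits a value from $S$. Put $\Sigma=\Sigma_0\cup\{\{0\}\}$. A \emph{transversal} of an operation $f$ is a family $(\vect x^a)_{a\in S}$ with $f(\vect x^a)=a$ for all $a$.

\claim{5}{Every transversal of an operation $f\in\Pol(\Sigma,\iota_\Sigma)$ is a transversal of some member of $\cl C$.}

\cproof{5}
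Let $\lambda$ be the invariant relation generated by the columns of the transversal. By Claim~3, $\widehat\lambda=\prod_{a\in S}\gen{\vect x^a}$. We must show that $\id\in\lambda$.

Suppose first that $\gen{\vect x^a}=\gen a$ for all $a$. The columns, extended by $0\mapsto0$, lie in $M_\Sigma$. As $f$ preserves $\iota_\Sigma$, some column is a permutation $\pi$ of $S$. The invariant relation $\{u\circ\pi^{-1}:u\in\lambda\}$ contains $\id$, has closure $M$, and has the same size as $\lambda$. By Claim~2 it equals $\lambda$.

Now let $a'\in\gen{\vect x^a}\setminus\gen a$, and suppose that $\id\notin\lambda$. Both $\gen{\vect x^a}$ and $\gen{\vect x^{a'}}$ contain $0,a,a'$. For $0\le j\le n$ let
\[
\vect y^j=(a',\dots,a',0,a,\dots,a)\in A^{n+1},
\]
with $j$ entries $a'$. Consider the family with $\vect y^j$ in position $a$, $\vect y^l$ in position $a'$, and $\bar b$ in each other position $b\in S$. It is $\lambda$-related if $|j-l|\le1$, by Claim~4, and it has the column $\id$ if $l\ge j+2$. Give $\vect y^n$ the color $a'$, the other $\vect y^j$ the color $a$, each of these $\bar b$ the color $b$, and the rest the color $0$. Then $\vect h(\vect y^j)=\vect y^{\sigma(j)}$, where $\sigma(n)=n$ and $|\sigma(j+1)-\sigma(j)|\le1$. Also $\sigma(0)=0$, since $\vect y^0$ is the only $\vect y^j$ with all entries in $\gen a$. So $\sigma$ is onto, a contradiction.\cqed

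\claim{6}{For each $a\in S$ there is $g_a\in\cl C^{(3)}$ such that $g_a(a,0,0)=g_a(0,a,0)=a$, and for all $b\in A\setminus\{a\}$ we have $g_a(b,b,b)=b$ and either $g_a(b,0,0)=0$ or $\gen{g_a(b,0,0)}\subsetneq\gen b$.}

\cproof{6}
In $A^n$ give the tuples $\bar0[i\mapsto a]$ the color $a$, each $\bar b$ with $b\in S\setminus\{a\}$ the color $b$, and the rest the color $0$. Two of the tuples $\bar0[i\mapsto a]$ have the same image, so some component of $\vect h$ takes the value $a$ on both. Identifying the remaining variables of this component, we get $g_a$ with $g_a(a,0,0)=g_a(0,a,0)=a$ and $g_a(b,b,b)=b$ for $b\in S\setminus\{a\}$.

Let $b\in A\setminus\{a\}$ and $c=g_a(b,0,0)\in\gen b$. Suppose that $c\ne0$ and $b\in\gen c$. Then
\[
\id=\begin{cases}
g_a\bigl(\id[a\mapsto b],\ \id[a\mapsto0],\ \id[a\mapsto0]\bigr)&\text{if }c=a,\\
g_a\bigl(\id[a\mapsto0][c\mapsto b],\ \id[c\mapsto0],\ \id[a\mapsto0][c\mapsto0]\bigr)&\text{if }c\ne a.
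\end{cases}
\]
All the arguments lie in $\rho$ by Claim~4, a contradiction. For $b=0$ this also shows that $g_a(0,0,0)=0$.\cqed

We deduce that $\cl C$ is closed under changing a value to $0$. Let $t\in\cl C$ and $t(\vect x)=b\ne0$, and pick $a\in S\setminus\{b\}$. Let $t_0$ arise from $t$ by changing the value at $\vect x$, and all values $a$, to $0$. By Claims~3 and~4, $t_0\in\cl C$. Hence
\[
t[\vect x\mapsto g_a(b,0,0)]=g_a(t,t_0,t_0)\in\cl C .
\]
By Claim~6, finitely many steps of this kind produce the value $0$ at $\vect x$.

Finally, let $f\in\cl D$ be such that each of its transversals is a transversal of a member of $\cl C$. We prove that $f\in\cl C$ by induction on the number of tuples where $f$ is nonzero. If $f$ omits an element of $S$, use Claim~4. If it takes each element of $S$ exactly once, use the preceding paragraph. If it takes some $a\in S$ more than once, split $f^{-1}(a)$ into two nonempty parts. Let $f_1$, $f_2$, $f_3$ arise from $f$ by changing the values to $0$ on the first part, on the second part, and on both parts. These operations lie in $\cl C$ by induction, and $f=g_a(f_1,f_2,f_3)$. By Claim~5, it follows that $\Pol(\Sigma,\iota_\Sigma)\subseteq\cl C$.
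\end{proof}

\section{Relations of arity $k$}\label{sec-full}

We now assume that $r=k$. Thus $S=A$, $U=V$, and $\cl C$ contains every nonsurjective member of $\cl D$. Our goal is the following theorem.

\begin{theorem}\label{thm-full}
If $r=k$, then $\cl C$ contains a clone from Table~\ref{table} with $|B_1|\ge2$.
\end{theorem}

The first two lemmas determine $\cl D$. For $P\subsetneq B$ let $\theta(P,B)$ be the equivalence relation on $B$ whose classes are $P$ and singletons.

\begin{lemma}\label{lm-rees}
The sets $L(a)$ form a chain, which includes all subuniverses. Every nonempty binary invariant relation is a product of subuniverses, the equality relation on a subuniverse, or a relation $\theta(P,B)$ with $P$ and $B$ in this chain.
\end{lemma}

\begin{proof}
Suppose that $L(a)$ and $L(a')$ are incomparable. In the configuration of Lemma~\ref{lm-slup}, use one color for $X_a\cup X_{a'}$, one for each other $X_b$, and one for the rest. This makes $k$ colors, and Lemmas~\ref{lm-merge} and~\ref{lm-slup} give a contradiction. So the sets $L(a)$ form a chain with least member $U$. A subuniverse is a union of such sets, and hence is one of them.

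Let $\beta$ be a binary invariant relation with projections $B$ and $B'$, and suppose that it contains a pair $(a,b)$ with $a\ne b$. For each such pair, $U^2\subseteq L(a)\times L(b)\subseteq\beta$. Thus $\beta$ has one block $P\times P'\supseteq U^2$, with $P$ and $P'$ in the chain, and any other block has the form $\{(c,c)\}$. If there are other blocks, then $B\setminus P=B'\setminus P'\ne\emptyset$. As the four sets belong to a chain, this forces $B=B'$ and $P=P'$.
\end{proof}

\begin{lemma}\label{lm-thin}
Let $\theta=\theta(P,B)$ be invariant, with $P\subsetneq B$ as in Lemma~\ref{lm-rees}. Then
\begin{enumerate}[\rm(1)]
\item $|U|\ge3$,
\item $|B\setminus P|=1$,
\item $P$ is a subuniverse, and
\item $\cl C$ contains every $g\in\cl D^{(m)}$ with $g[P^m]\ne P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove each statement for all such relations before passing to the next. Fix $c\in B\setminus P$. By a class we mean a $\theta$-class in a power of $B$.

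(1) Suppose that $U=\{0,1\}$. In $A^n\times A^n$ give the color $c$ to $\vect z^1=(\bar c,\bar0)$ and $\vect z^2=(\bar0,\bar c)$. Give the color $1$ to the other members of the class of $\vect z^2$ and to the tuples $(\vect x,\vect x)$ with $\vect x\in U^n$. Give $\bar a$ the color $a$ for $a\ne0,1,c$, and give the rest the color $0$.

The classes of $\vect z^1$ and $\vect z^2$ carry the colors $c,0$ and $c,1$, so $\vect h$ fixes both tuples. The class $P^{2n}$ carries the color $0$, so it is not mapped into the class of $\vect z^2$. As $\bar0$ has color $1$, we get $\vect h(\bar0)\in U^{2n}$. By Lemma~\ref{lm-L}(3), $\vect h$ preserves $U$.

Take two tuples in $U^{2n}$ with the same first half. In either order, they form with $\vect z^1$ and the tuples $\bar a$ a family that is $M$-related and has no injective column. Its image is $\rho$-related, so the images of the two tuples have the same first half. The same holds for second halves, using $\vect z^2$. Thus $\vect h(\vect x,\vect y)=(\vect h'(\vect x),\vect h''(\vect y))$ on $U^{2n}$. By the coloring, $\vect h'(\vect x)=\vect h''(\vect y)$ if and only if $\vect x=\vect y$. So $\vect h'$ is injective, a contradiction.

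(2) Suppose that $c'\in B\setminus P$ and $c'\ne c$. Fix $0\in U$. The constant operation $0$ lies in $M$ and is nonsurjective, so it lies in $\cl C$. Color $A^n\times A$ as follows. For $a\ne c,c'$ the set $\{\bar a\}\times P$ has color $a$. The tuples $(\bar c,0)$ and $(\overline{c'},0)$ have color $c$. The rest of $\{\overline{c'}\}\times P$ has color $0$, and all other tuples have color $c'$.

The classes of $(\bar c,0)$ and $(\overline{c'},0)$ carry the colors $c,c'$ and $c,0$, so $\vect h$ fixes both tuples. The class $P^{n+1}$ is the only one carrying both $0$ and $c'$, so it is mapped into itself. Let $\vect h'(\vect x)$ consist of the first $n$ entries of $\vect h(\vect x,0)$. Then $\vect h'$ is in $\cl C$, fixes all constant tuples, and sends nonconstant tuples from $U^n$ to nonconstant tuples. Since $|U|\ge3$, this contradicts Lemma~\ref{lm-slup}.

For the remaining statements we need the following claim.

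\begin{quote}
\textit{Claim.} For each $a\in P$ there are $\gamma\in\cl C$ and maps $w_0,\dots,w_n\colon A\to A$ with $\gamma(w_0,\dots,w_n)=\id$ and $\gamma(\bar b)=b$ for $b\in P\setminus\{a\}$, such that each $w_l$ preserves $B$ and $\theta$, fixes $A\setminus B$ pointwise, and omits $a$ or $c$.
\end{quote}

\textit{Proof of Claim.}
For $0\le i\le n$ let $K_i\subseteq B^{n+1}$ be the class of tuples with entries from $P$ in the coordinates $l$ with $|l-i|\le1$, and with $c$ elsewhere. Since $|P|\ge3$, there are injections $\pi_0$, $\pi_1=\dots=\pi_{n-1}$ and $\pi_n$ from $P$ to $B$ with three different ranges, all containing $c$. Give $\vect x\in K_i$ the color $\pi_i(x_i)$, give $\bar b$ the color $b$ for $b\ne c$, and give the rest the color $a$.

Comparing the sets of colors on the classes, we see that $\vect h$ maps $P^{n+1}$ into itself, and so fixes $\bar b$ for all $b\ne a,c$. Likewise it maps $K_i$ into some $K_{\sigma(i)}$ with $\pi_{\sigma(i)}=\pi_i$. In particular $\sigma(0)=0$ and $\sigma(n)=n$. As $\sigma$ is not onto, there is an $i$ with $|\sigma(i+1)-\sigma(i)|\ge2$. The component $\gamma=h_{\sigma(i)}$ satisfies $\gamma(\vect x)=x_i$ on $K_i$ and $\gamma(\vect x)=c$ on $K_{i+1}$.

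Pick $d\in P\setminus\{a\}$, and let $\vect y\in K_i$ and $\vect z\in K_{i+1}$ have all entries in $\{c,d\}$. Define $\vect w\colon A\to A^{n+1}$ by $\vect w(b)=\vect y[i\mapsto b]$ for $b\in P$, $\vect w(c)=\vect z$, and $\vect w(b)=\bar b$ for $b\notin B$. Then $\gamma\circ\vect w=\id$. The component $w_i$ omits $c$, the other components omit $a$, and all preserve $B$ and $\theta$.\cqed

(3) Suppose that $P$ is not a subuniverse. A congruence class that contains a subuniverse is itself one, so $B$ is the least subuniverse. By (2), every other invariant relation $\theta(P',B')$ has $B\subseteq P'$. By Lemma~\ref{lm-rees}, the maps $w_l$ lie in $M$. They are not injective, so they lie in $\rho$. But then $\id\in\rho$, which is false.

(4) Apply the Claim to an element $a\in P\setminus g[P^m]$. Let $g_l$ agree with $g$ on $P^m$ and with $w_l\circ g$ elsewhere. Then $g=\gamma(g_0,\dots,g_n)$, and each $g_l$ omits $a$ or $c$. It remains to check that $g_l\in\cl D$. It preserves $\theta$, since $P^m$ is a class. It preserves the invariant relations on subsets of $P$, since it agrees with $g$ on $P^m$. Finally, wherever $g_l$ and $g$ differ, both values lie in $B$. So $g_l$ preserves the subuniverses containing $B$ and the invariant relations $\theta(P',B')$ with $B\subseteq P'$. By Lemma~\ref{lm-rees} this suffices.
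\end{proof}

Let $\Sigma$ be the flag of subuniverses, and let $J$ be the set of thin indices $j$ for which $\theta_j$ is invariant. We have shown that
\[
\cl D=\Pol(\Sigma,\{\theta_j:j\in J\}),
\]
and hence $M=M_\Sigma$ and $U=B_1$.

\begin{lemma}\label{lm-const}
There is $e\in U$ such that $\cl C$ contains every $g\in\cl D$ for which $g|_U$ is constant with value $e$.
\end{lemma}

\begin{proof}
Suppose that for every $e\in U$ there is a counterexample $g_e$. Each $g_e$ is surjective, so $s\ge2$. Also $2\notin J$, by Lemma~\ref{lm-thin}(4). Put $B=B_2$, and extend maps $B\to B$ to $A$ by the identity. The relation
\[
\rho_e=\{u\in B^B:u\circ g_e\in\cl C\}
\]
is preserved by $\cl C[B]$ and omits $\id$. It contains every nonsurjective $u$ with $u(e)\in U$, because $u\circ g_e$ is then a nonsurjective member of $\cl D$.

We claim that $y\in B^B$ is nonsurjective if and only if there is $x\in U$ such that $(y\circ\pi)[e\mapsto x]\in\rho_e$ for all $e\in U$ and all permutations $\pi$ of $B$. If $y$ is a permutation, the condition fails for $e=x$ and $\pi=y^{-1}$. If $y$ is nonsurjective, take $x\in U\cap\range y$ if possible, and any $x\in U$ otherwise. Since $|U|\ge2$, all the maps in question are then nonsurjective.

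Hence $\cl C[B]$ preserves both $\iota_{\{B\}}$ and $U$. This contradicts Lemma~\ref{lm-pin} and Theorem~\ref{thm-LS}(i),(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-full}]
If $|U|\ge3$, then $\cl N(\Sigma,J,e)\subseteq\cl C$ by Lemmas~\ref{lm-thin}(4) and~\ref{lm-const}. So let $U=\{0,1\}$. By Lemma~\ref{lm-thin}(1), $\cl D=\Pol\Sigma$. The relation $\iota_\Sigma$ is invariant, being the intersection of the relations $\{u\circ\pi:u\in\rho\}$ over $\pi\in G_\Sigma$.

The clone $\cl C[U]$ contains the discriminator, by Lemma~\ref{lm-pin} and Theorem~\ref{thm-LS}(i). It contains both constants, since $\id[0\mapsto1],\id[1\mapsto0]\in\cl C$. So it contains all Boolean functions. That is, every Boolean function $\varphi$ has an extension $\varphi^*\in\cl C$ with $\varphi^*(\bar c)=c$ for all $c\notin U$. In particular, the transposition $(0\ 1)$ is in $\cl C$. With Lemma~\ref{lm-const} this gives
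\begin{equation}\label{eq-const}
g\in\cl C\quad\text{whenever $g\in\Pol\Sigma$ and $g|_U$ is constant.}
\end{equation}

For $T\in\Sigma\setminus\{U\}$ and $a,b\in T$, write $b\to_Ta$ if $t[\vect x\mapsto a]\in\cl C$ whenever $t\in\cl C$, $t(\vect x)=b$ and $\gen{\vect x}\supseteq T$. This relation is reflexive and transitive, and it grows with $T$.

\claim{1}{We have $0\to_T1\to_T0$. If $g\in\cl C^{(m)}$ satisfies $g(\bar c)=c$ for $c\notin U$, and $g|_U$ depends on its $j$-th variable, then $y_j\to_Tg(\vect y)$ for all $\vect y\in T^m$.}

\cproof{1}
Choose $\vect y^0,\vect y^1\in U^m$ that differ only in coordinate $j$, with $y^0_j=0$ and $g(\vect y^0)\ne g(\vect y^1)$. Put $\vect y^c=\bar c$ for $c\notin U$. Given $t\in\cl C$ and $\vect x$ with $t(\vect x)=y_j$ and $\gen{\vect x}\supseteq T$, define $\vect w(\vect x)=\vect y$ and $\vect w(\vect x')=\vect y^{t(\vect x')}$ for $\vect x'\ne\vect x$. Then $w_j=t$, and the other components lie in $\cl C$ by~\eqref{eq-const}. If $g(\vect y^0)=0$, then $g\circ\vect w=t[\vect x\mapsto g(\vect y)]$, as required.

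Applying this case to the extension of $x_1\oplus x_2$, with $\vect y^0=(0,0)$, gives $0\to_T1\to_T0$. The case $g(\vect y^0)=1$ now follows by applying the first case to $(0\ 1)\circ g$.\cqed

\claim{2}{If $\gen a\subsetneq\gen b$, then $b\to_{\gen b}a$.}

\cproof{2}
By Claim~1 we may assume that $a\ne0$. In $A^n$ give $\bar c$ the color $c$ for all $c$, give the tuples $\bar a[i\mapsto b]$ the color $a$, and give the rest the color $0$. As $\vect h$ preserves $\gen a$, it fixes $\bar c$ for all $c\ne0$. On $U^n$ the coloring is the conjunction, which depends on all variables. Since $\vect h$ has at most $k^N$ distinct components, some $h_l|_U$ depends on two variables $i\ne j$.

For $\vect y=\bar a[j\mapsto b]$ we have $h_l(\vect y)\in\{a,b\}$. If the value were $b$, then $\vect y$ and $\bar b$ would be tight preimages of $b$ with different $i$-th entries, contrary to Lemma~\ref{lm-tight}(1). So $h_l(\vect y)=a$, and Claim~1 applies.\cqed

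For the next two claims we color $A^n\times A^n\times A$. The tuples $(\vect x,\vect x,u)\in U^{2n+1}$ get the color $1$, certain tuples outside $U^{2n+1}$ get colors from $A\setminus U$, and the rest get the color $0$. For every such coloring there is a coordinate $l$ in one of the two groups of $n$ coordinates such that $h_l|_U$ depends on a variable $j$ from the other group. Indeed, otherwise $\vect h(\vect x,\vect y,0)$ would begin with $(\vect h'(\vect x),\vect h''(\vect y))$ for $\vect x,\vect y\in U^n$, and $\vect h'$ would be injective, as in the proof of Lemma~\ref{lm-thin}(1).

\claim{3}{$G_\Sigma\subseteq\cl C$.}

\cproof{3}
Let $\delta\in G_\Sigma$. For $c\notin U$ give the color $c$ to $(\bar c,\overline{\delta(c)},c)$. These tuples are fixed by $\vect h$. Take $l$ and $j$ as above. For $c\notin U$ let $\vect w(c)$ be the one among these tuples whose $j$-th entry is $c$. Choose $\vect w(0),\vect w(1)\in U^{2n+1}$ with $j$-th entries $0,1$, equal elsewhere, and separated by $h_l$. Then $w_j=\id$, and the other components of $\vect w$ lie in $\cl C$ by~\eqref{eq-const}. So $h_l\circ\vect w\in\cl C$. This is a permutation that agrees with $\delta$ or with $\delta^{-1}$ outside $U$. Since $(0\ 1)\in\cl C$, we get $\delta\in\cl C$.\cqed

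Call $(a,T)$ \emph{bad} if $\gen a\subsetneq T\in\Sigma$ and $0\to_Ta$ fails. Then $a\notin U$, by Claim~1.

\claim{4}{There is at most one bad pair, and if it exists, it has the form $(c_j,B_{j+1})$ with $j<s$ thin.}

\cproof{4}
Suppose that $(a,T)$ and $(a',T')$ are bad and $a\ne a'$. Write $T=\gen b$ and $T'=\gen{b'}$. Give $\bar c$ the color $c$ for $c\notin U$, give $(\bar a,\bar0,b)$ the color $a$, and give $(\bar0,\overline{a'},b')$ the color $a'$. As $\vect h$ preserves subuniverses, it fixes $\bar c$ for $c\notin U$. Take $l$ as above. If $l$ is in the first group, then $h_l(\bar a,\bar0,b)=a$, and Claim~1 gives $0\to_Ta$. If $l$ is in the second group, we get $0\to_{T'}a'$ in the same way. Both are false.

So all bad pairs have the same first entry $a$. By Claim~3, $a$ is fixed by every member of $G_\Sigma$ that fixes $0$. Hence $a=c_j$ for a thin $j<s$. If $T\supsetneq B_{j+1}$ and $b\in B_{j+1}\setminus B_j$, then $0\to_Tb\to_Ta$ by Claim~2. So only $T=B_{j+1}$ can occur.\cqed

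Let $f\in\Pol(\Sigma,\iota_\Sigma)$ be $m$-ary. If there is a bad pair $(c_j,B_{j+1})$, assume also that $f$ preserves $\tau_j$. We complete the proof by showing that $f\in\cl C$. We may assume that $f$ is surjective.

Suppose that $f$ is degenerate, say $a\in B_l\setminus f[B_l^m]$. Then $l<s$. Pick $b\in B_{l+1}\setminus B_l$ and replace the value $a$ of $f$ by $b$ throughout. The result is a nonsurjective member of $\Pol\Sigma$, so it lies in $\cl C$. By Claim~2 we can restore the changed values one at a time.

Suppose that $f$ is nondegenerate, and take $I$ and $\pi_i$ from Lemma~\ref{lm-tight}. By Claim~3 the operations $t_i(\vect x)=\pi_i^{-1}(x_i)$ $(i\in I)$ lie in $\cl C$. If $(f(\vect x),\gen{\vect x})$ is the bad pair, then $t_i(\vect x)\in B_{j+1}\setminus B_{j-1}$ by Lemma~\ref{lm-tight}(3). By Claim~2 we may change each $t_i$, within $\cl C$, so that it takes the value $c_j$ at all such $\vect x$.

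Let $\varphi$ be $f|_U$, regarded as a function of the variables in $I$, and put $t=\varphi^*((t_i)_{i\in I})\in\cl C$. Then $t$ agrees with $f$ at all tight tuples, and at all $\vect x$ for which $(f(\vect x),\gen{\vect x})$ is bad. At every other tuple $\vect x$ we have $t(\vect x)\to_{\gen{\vect x}}0\to_{\gen{\vect x}}f(\vect x)$. Hence $f\in\cl C$.
\end{proof}

\section{The filter $\FF_A$}\label{sec-filter}

We can now assemble the classification.

\begin{theorem}\label{main}
Let $A$ be a finite set with at least five elements. A clone $\cl C$ on $A$ belongs to $\FF_A$ if and only if one of the following holds:
\begin{enumerate}[\rm(1)]
\item $\cl C$ is uniserial and contains a Pixley operation;
\item $\Pol(\Sigma,\iota_\Sigma)\subseteq\cl C$ for a flag $\Sigma$ with $|B_1|\le2$;
\item $\Pol(\Sigma,\tau_j)\subseteq\cl C$ for a flag $\Sigma$ with $|B_1|=2$ and a thin index $j<s$;
\item $\cl N(\Sigma,J,e)\subseteq\cl C$ for a flag $\Sigma$ with $|B_1|\ge3$, a set $J$ of thin indices, and $e\in B_1$.
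\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorems~\ref{thm-pixley}, \ref{thm-flags} and~\ref{thm-LS}(i). Conversely, let $\cl C\in\FF_A$, and define $\cl D$ as in Section~\ref{sec-nec}. If $\cl C=\cl D$, then (1) holds by Lemmas~\ref{lm-pin} and~\ref{lm-rect}. Otherwise $r\in\{k-1,k\}$ by~\eqref{eq-r}, and Theorem~\ref{thm-central} or Theorem~\ref{thm-full} gives one of (2)--(4).
\end{proof}

\begin{corollary}\label{cor-finite}
Let $k\ge5$. Then $\FF_A$ is finite. A clone without constant operations belongs to $\FF_A$ if and only if it is uniserial and contains a Pixley operation. This applies in particular to idempotent clones.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-BP}, only finitely many clones on $A$ contain a Pixley operation. Table~\ref{table} lists finitely many clones $\cl C$. A clone containing one of them is a union of $\equiv_{\cl C}$-classes, and there are only finitely many such unions. The second statement holds because every clone in the table contains a constant operation.
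\end{proof}

We close by showing that the bound $k\ge5$ in Theorem~\ref{main} cannot be lowered.

\begin{example}\label{ex-small}
Let $A=\{0,\dots,k-1\}$ with $k\in\{3,4\}$, and let $\beta=\{0,1\}^2\cup(\{0\}\times A)$. For $k=3$ it is shown in~\cite{LSsub} that $\Pol\beta\in\FF_A$. Let $\cl C$ be the clone of idempotent operations in $\Pol\beta$. It has no constants, and it has no Pixley operation since $\beta$ is not rectangular. So it satisfies none of (1)--(4). We show that nevertheless $\cl C\in\FF_A$.

Let $f\colon A^n\to A$. Call a color other than $f(\bar0)$ \emph{low} if it occurs on $\{0,1\}^n$, and \emph{high} otherwise. Consider the bipartite graph of $\beta$-related pairs between the tuples of low color in $\{0,1\}^n$ and the tuples of high color. It carries at most three colors, none of them on both sides. If some vertex has neighbors of two colors, then the graph has a color-preserving homomorphism onto the resulting three-vertex path. Otherwise each component maps onto one of its edges or is a single vertex, and we keep one image for each pattern of colors. In both cases we get a color-preserving endomorphism with bounded range.

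Extend it to $A^n$ by sending the tuples of color $f(\bar0)$ to $\bar0$, and the remaining tuples of each low color to one tuple of that color in $\{0,1\}^n$. The resulting map preserves $\beta$. It still does so if we redefine it to fix all constant tuples. Indeed, $(\bar1,\vect y)$ is $\beta$-related only for $\vect y\in\{0,1\}^n$, and for $a\ge2$ the pair $(\vect x,\bar a)$ is $\beta$-related only for $\vect x=\bar0$. By Lemma~\ref{lm-retract}, $\cl C\in\FF_A$.
\end{example}

\end{document}
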